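\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\spe}{\mathrm{sp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}
\newcommand{\sss}{\par\medskip\noindent\refstepcounter{equation}\textbf{(\theequation)}\ }

\title[The optimal bound for the specialization index]{The optimal bound for the specialization index in terms of coherent cohomology}
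\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth, proper, geometrically connected variety over $\C((t))$, and let $a$ and $b$ be the dimensions of the even and odd cohomology of $\cO_X$. Kesteloot and Nicaise proved that $X$ has specialization index one if $(a,b)=(1,0)$. We determine all possible values of the specialization index for every pair $(a,b)$. If $a\neq b$, they are exactly the integers from $1$ to $|a-b|\lfloor \max(a,b)/|a-b|\rfloor$. If $a=b$, every positive integer occurs. The examples come from a converse to the Woods Hole fixed point theorem for automorphisms of finite order. For curves of genus $g\geq 3$ the optimal bound is $g-1$, whereas $2g-2$ can be reached in every positive characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be the fraction field of a henselian discrete valuation ring whose residue field $k$ is algebraically closed of characteristic zero, and let $X$ be a smooth, proper, geometrically connected $K$-variety. The cohomology of $\cO_X$ restricts the degrees of the points of $X$. By a theorem of Esnault, Levine and Wittenberg \cite{ELW}, the greatest common divisor of these degrees divides $\chi(X,\cO_X)$. On the other hand, even the vanishing of all higher cohomology does not produce a rational point, as Lafon's Enriques surface shows \cite{Lafon}.

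Kesteloot and Nicaise \cite{KN} introduced an intermediate invariant, the \emph{specialization index} $\iota_{\spe}(X)$. In the present setting, it is the least $m>0$ such that $X$ has a point over the extension of $K$ of degree $me$ for all large $e$. Their main theorem \cite[4.6]{KN} says that $\iota_{\spe}(X)=1$ if $H^i(X,\cO_X)=0$ for all $i>0$. For curves of genus $g\geq 2$ they proved that $\iota_{\spe}(X)\leq 2g-2$, and they left open whether this is sharp \cite[3.9 and 3.10]{KN}. Creutz and Viray \cite{CV} later computed the set of degrees of closed points from a normal crossings model, for arbitrary perfect residue fields, and listed the possible sets in genus two. We are not aware of an earlier bound for the specialization index of higher-dimensional varieties with non-trivial coherent cohomology.

In this paper we remove the vanishing hypothesis from the theorem of Kesteloot and Nicaise, and we obtain the optimal result in all cases. Put
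$$h^+(X)=\sum_{i\text{ even}}\dim H^i(X,\cO_X),\qquad h^-(X)=\sum_{i\text{ odd}}\dim H^i(X,\cO_X),$$
and $\chi=h^+(X)-h^-(X)$. Our main result (Theorem \ref{thm-main}) asserts that, whenever $\chi\neq 0$,
$$\iota_{\spe}(X)\ \leq\ |\chi|\left\lfloor\frac{\max\{h^+(X),h^-(X)\}}{|\chi|}\right\rfloor,$$
and that this inequality is the \emph{only} relation between the integers $h^+(X)\geq 1$, $h^-(X)\geq 0$ and $\iota_{\spe}(X)\geq 1$. The theorem of Kesteloot and Nicaise is the case $(h^+,h^-)=(1,0)$, and no other pair forces the specialization index to be one. For example, the bound is $2$ for K3 surfaces, $1+p_g$ for surfaces of irregularity zero, and $g-1$ for curves of genus $g\geq 3$. We also prove a finer statement (Theorem \ref{thm-spectrum}), in which the monodromy eigenvalues on the coherent cohomology are prescribed.

For the upper bound, we apply the fixed point argument of \cite[\S4]{KN} to the powers of the monodromy operator. This is analogous to Fuller's theorem on periodic points of homeomorphisms \cite{Fuller,Halpern}, whose proof would give the bound $\max\{h^+,h^-\}$. We sharpen it by using that the eigenvalues are roots of unity. Most of the work lies in the converse. There we construct automorphisms of smooth projective varieties with arbitrary eigenvalues on the even and odd coherent cohomology, such that, in a given finite range, exactly the prescribed powers have fixed points. The only condition is the one imposed by the Woods Hole formula.

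The paper is organized as follows. Section \ref{sec-spectrum} relates the specialization index to fixed points and traces of the monodromy. Section \ref{sec-aut} contains the construction of the automorphisms, and Section \ref{sec-main} the proof of the main theorem. In Section \ref{sec-curves} we treat curves, and we show that our bound fails in every positive residue characteristic.

\subsection*{Notation and terminology}

\sss We write $R$ for a henselian discrete valuation ring, $K$ for its fraction field and $k$ for its residue field, which is algebraically closed. Except in \eqref{sss-twist}, Lemma \ref{lem-twist} and Proposition \ref{prop-charp}, the characteristic of $k$ is zero. Then $R$ contains a coefficient field, and we fix one, so that $k\subset R$. An algebraic closure $K^a$ contains one extension $K(d)$ of $K$ of each degree $d$, with valuation ring $R(d)$. We fix a topological generator $\sigma$ of $\Gal(K^a/K)$, and we write $\mu_d=\mu_d(k)$.

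\sss The letter $X$ always denotes a smooth, proper, geometrically connected $K$-variety. A \emph{model} of $X$ is a proper flat $R$-scheme $\cX$ with generic fiber $X$. Following \cite[2.1]{KN}, let $\cD_{\cX}$ be the set of positive degrees of zero-cycles on $X$ whose support specializes to a single point of $\cX_k$, and let $\cD_X$ be the intersection of the sets $\cD_{\cX}$ over all models. By definition, $\iota_{\spe}(X)=\min\cD_X$.

An \emph{$snc$-model} is a regular model whose special fiber $\sum_i N_iE_i$ has strict normal crossings. For a non-empty set $J$ of indices, we put $N_J=\gcd\{N_j\mid j\in J\}$, and we let $E_J^o$ be the set of points that lie on $E_i$ exactly when $i\in J$.

\sss Abelian groups act on functions and on cohomology by pull-back. An element $w$ \emph{has character} $\xi$ if $a^*w=\xi(a)w$ for all $a$ in the group. A set of positive integers is \emph{divisor-closed} if it contains all positive divisors of its elements. We freely use equivariant resolution of singularities and the rationality of quotient singularities in characteristic zero.

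\section{The specialization index and the monodromy spectrum}\label{sec-spectrum}

\begin{lemma}\label{lem-D}
Let $\cX$ be an $snc$-model of $X$. For every integer $m>0$, the following are equivalent:
\begin{enumerate}
\item $m\in\cD_X$;
\item $N_J$ divides $m$ for some $J$ with $E_J^o\neq\emptyset$;
\item $X(K(me))\neq\emptyset$ for all sufficiently large $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[2.5]{KN}, the set $X(K(d))$ is non-empty if and only if $d=\sum_{j\in J}a_jN_j$ for some $J$ with $E_J^o\neq\emptyset$ and some integers $a_j>0$. All large multiples of $N_J$ have this form, so (2) implies (3). For the converse, take for $e$ a large prime. In particular, (2) does not depend on $\cX$. It is equivalent to $m\in\cD_{\cX}$, by \cite[2.7]{KN}. Every model is dominated by an $snc$-model, and $\cD_{\cX}$ can only shrink when we pass to a dominating model. Hence (2) is equivalent to (1).
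\end{proof}

\begin{definition}[Spectrum]
A \emph{spectrum} is a pair $\Lambda=(\Lambda^+,\Lambda^-)$ of finite multisets of roots of unity in $k$ such that $1\in\Lambda^+$. For $m\in\Z$ we put
$$T_m(\Lambda)=\sum_{\lambda\in\Lambda^+}\lambda^m-\sum_{\lambda\in\Lambda^-}\lambda^m.$$
Let $\gamma$ be an automorphism of finite order of a reduced, connected, proper $k$-scheme $V$. The \emph{spectrum of $(V,\gamma)$} consists of the eigenvalues of $\gamma$, with multiplicities, on the even part and on the odd part of $H^*(V,\cO_V)$.
\end{definition}

\sss A \emph{monodromic model} of $X$ over $R(d)$ is a regular model $\cY$ of $X\times_KK(d)$ to which the Galois action extends. It is \emph{strictly semi-stable} if $\cY_k$ is reduced and has strict normal crossings. Such a model exists for every sufficiently divisible $d$, by \cite[4.3]{KN}. For strictly semi-stable $\cY$, the $R(d)$-modules $H^i(\cY,\cO_{\cY})$ are free \cite[7.1]{IKN}, so that
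$$H^i(\cY_k,\cO_{\cY_k})=H^i(\cY,\cO_{\cY})\otimes_{R(d)}k.$$
We call the spectrum of $(\cY_k,\sigma)$ the \emph{monodromy spectrum} of $X$ and denote it by $\Lambda_X$. Thus $\Lambda_X^{\pm}$ has $h^{\pm}(X)$ elements.

This spectrum does not depend on $\cY$. Indeed, after base change to a common ring $R(d')$, two strictly semi-stable models have toric, and hence rational, singularities \cite[11.3]{Kato}. Since they are dominated by a common regular model, they define the same lattice in $H^i(X,\cO_X)\otimes_KK(d')$.

\sss The next lemma is the cyclic case of the going-down principle of Koll\'ar and Szab\'o \cite[A.2]{RY}. We include a proof because we will need the valuation that appears in it.

\begin{lemma}\label{lem-down}
Let $W\dashrightarrow W'$ be a dominant rational map of integral schemes of finite type over $k$, or over $R$, with $W$ regular and $W'$ proper. Suppose that it intertwines automorphisms $\phi$ and $\phi'$ of finite order. If $\phi$ fixes a point of $W(k)$, then $\phi'$ fixes a point of $W'(k)$.
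\end{lemma}
\begin{proof}
At the fixed point $w$, choose a regular system of parameters $z_1,\ldots,z_N$ consisting of eigenvectors of $\phi$. Taking successive orders of vanishing along the flag $\{z_1=0\}\supset\{z_1=z_2=0\}\supset\cdots$ defines a valuation on the function field of $W$, with values in the lexicographically ordered group $\Z^N$. This \emph{flag valuation} is $\phi$-invariant, it is centered at $w$, and its residue field is $k$. Its center on $W'$ is the required point.
\end{proof}

\begin{prop}\label{prop-fix}
Let $\cX$ be an $snc$-model of $X$, let $d$ be a common multiple of its multiplicities $N_i$, and let $\cY$ be a monodromic model over $R(d)$. If $m>0$ and $\sigma^m$ fixes a point of $\cY_k(k)$, then $m\in\cD_X$.
\end{prop}
\begin{proof}
Let $\cX(d)$ be the normalization of $\cX\times_RR(d)$. By Lemma \ref{lem-down}, the automorphism $\sigma^m$ fixes a point of $\cX(d)_k(k)$. Let $x\in E_J^o$ be the image of this point in $\cX$. There are exactly $N_J$ points of $\cX(d)$ above $x$, and $\sigma$ permutes them transitively (see the proof of \cite[4.4]{KN}). So $N_J$ divides $m$, and Lemma \ref{lem-D} applies.
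\end{proof}

\begin{prop}\label{prop-trace}
If $m>0$ and $T_m(\Lambda_X)\neq0$, then $m\in\cD_X$.
\end{prop}
\begin{proof}
We follow \cite[4.5]{KN}, where $m=1$. Suppose that $m\notin\cD_X$, and take a strictly semi-stable monodromic model $\cY$ as in Proposition \ref{prop-fix}. Then $\sigma^m$ has no fixed point on $\cY_k$. Let $Y_i$ be the components of $\cY_k$, and put $Y_J=\bigcap_{i\in J}Y_i$. The Mayer--Vietoris resolution
$$0\to\cO_{\cY_k}\to\bigoplus_{|J|=1}\cO_{Y_J}\to\bigoplus_{|J|=2}\cO_{Y_J}\to\cdots$$
is equivariant for the natural action on alternating cochains. It expresses $T_m(\Lambda_X)$ as a signed sum, over the sets $J$ that are stable under $\sigma^m$, of the alternating traces of $\sigma^m$ on $H^*(Y_J,\cO_{Y_J})$. Each $Y_J$ is smooth and proper and contains no fixed point. These traces therefore vanish by the Woods Hole formula \cite[III.6.12]{SGA5}.
\end{proof}

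\sss\label{sss-twist} Our examples will be twists of constant varieties. In this paragraph and the next lemma, $k$ may have any characteristic, but we assume that $k\subset R$. Let $L/K$ be a finite Galois extension with group $G$ and valuation ring $R_L$. Let $V$ be a smooth, connected, projective $k$-variety with an action of $G$. The \emph{twist} of $V$ by $L/K$ is the quotient $(V\times_kL)/G$ by the diagonal action. It becomes isomorphic to $V\times_kL$ over $L$, so it is smooth, projective and geometrically connected over $K$.

\begin{lemma}\label{lem-twist}
If $X$ is the twist of $V$ by $L/K$, then every element of $\cD_X$ is divisible by the cardinality of some $G$-orbit in $V(k)$.
\end{lemma}
\begin{proof}
The scheme $\cX=(V\times_kR_L)/G$ is a model of $X$, and the points of $\cX_k(k)$ are the $G$-orbits in $V(k)$. The reduction map $X(K^a)=V(K^a)\to V(k)$ is equivariant with respect to $\Aut(K^a/K)\to G$. Suppose that a closed point $x$ of $X$ specializes to the orbit $O$. Then the geometric points above $x$ form a transitive $\Aut(K^a/K)$-set that maps equivariantly onto $O$. So $|O|$ divides the degree of $x$. The assertion follows for $\cD_{\cX}$, which contains $\cD_X$.
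\end{proof}

\begin{cor}\label{cor-twist}
Let $\gamma$ be an automorphism of finite order of a smooth, connected, projective $k$-variety $V$. There is a projective $K$-variety $X$, with potentially good reduction, such that $\Lambda_X$ is the spectrum of $(V,\gamma)$ and
$$\cD_X=\{m>0\mid \gamma^m\text{ has a fixed point on }V\}.$$
\end{cor}
\begin{proof}
Let $d$ be a multiple of the order of $\gamma$, let $\sigma$ act on $V$ by $\gamma$, and let $X$ be the twist of $V$ by $K(d)/K$. It does not depend on $d$, and $V\times_kR(d)$ is a smooth monodromic model of $X$. Now apply Lemma \ref{lem-twist}, and Proposition \ref{prop-fix} with $d$ sufficiently divisible.
\end{proof}

\section{Automorphisms with prescribed spectrum}\label{sec-aut}

\sss\label{sss-data} In this section all varieties are defined over $k$. We fix a spectrum $\Lambda$, an integer $M\geq1$, and a divisor-closed subset $S$ of $\{1,\ldots,M\}$, possibly empty, such that
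$$T_m(\Lambda)=0\quad\text{for all }m\in S.$$
We will construct a smooth projective variety $V$ and an automorphism $\gamma$ with spectrum $\Lambda$ such that, for $1\leq m\leq M$, the power $\gamma^m$ is fixed point free exactly when $m\in S$.

The variety $V$ will be fibered over a product of projective lines, on which the powers $\gamma^m$ with $m\in S$ have finitely many fixed points. We first encode $\Lambda$ in two lists of characters that agree, up to order, at each of these points. This agreement lets us write down sections of line bundles on an auxiliary variety that have no common zero above those points. To each section we then attach a family of Fermat hypersurfaces, which removes all fixed points away from the zeros and poles of the section. The device of isolating eigenspaces in cohomology by taking quotients of products is well known; see for instance \cite{SK,Schreieder}.

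\sss Choose a multiple $d$ of $M!$ such that $d>\max\{M,2\}$ and all elements of $\Lambda^+$ and $\Lambda^-$ lie in $\mu_d$. Let $\rho_1,\ldots,\rho_r$ be the elements of $\mu_d$ whose order is not in $S$, each listed twice. Then $r$ is even, and some $\rho_l$ has order $d$. Since $S$ is divisor-closed,
\begin{equation}\label{eq-rho}
\rho_l^m\neq1\quad\text{for all }l\text{ and all }m\in S.
\end{equation}

Let $\langle\alpha\rangle$ be a cyclic group of order $d$, and put $H=\mu_d^r$ and $A=\langle\alpha\rangle\times H$. For $\lambda\in\mu_d$, let $[\lambda]$ be the character of $A$ that is trivial on $H$ and sends $\alpha$ to $\lambda$. Let $\psi_l\colon A\to\mu_d$ be the projection onto the $l$-th factor of $H$, and put
$$\varphi_l=[\rho_l]\psi_l,\qquad\delta=\prod_{l=1}^r\varphi_l\psi_l,\qquad\theta=\sum_{\lambda\in\Lambda^+}[\lambda]-\sum_{\lambda\in\Lambda^-}[\lambda].$$
These are elements of the ring $\Z[\widehat A]$ of virtual characters of $A$.

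\begin{lemma}\label{lem-ann}
We have $\theta\prod_{l=1}^r(1-[\rho_l])=0$ in $\Z[\widehat A]$.
\end{lemma}
\begin{proof}
It suffices to evaluate at $\alpha^m$ for each integer $m$. Put $e=\gcd(m,d)$. If $e\in S$, then $\theta(\alpha^m)=T_m(\Lambda)$ is conjugate over $\Q$ to $T_e(\Lambda)=0$. If $e\notin S$, then some $\rho_l$ has order $e$, and $1-\rho_l^m=0$.
\end{proof}

\sss\label{sss-Y} Let $C$ be the smooth projective plane curve with affine equation $u^d+v^d=1$, and let $\Gamma_C$ be its reduced divisor at infinity. Put $Y=C^r$, with affine coordinates $u_l,v_l$ on the $l$-th factor. We let $A$ act on $Y$ in such a way that $u_l$ has character $\varphi_l$ and $v_l$ has character $\psi_l$. These $2r$ characters generate $\widehat A$, because some $\rho_l$ has order $d$.

Let $\Gamma$ be the sum of the $r$ pull-backs of $\Gamma_C$, and let $\Theta$ be the divisor of zeros of $\prod_lu_lv_l$. The divisor $\Gamma+\Theta$ is reduced and has strict normal crossings. Let $Z\subset Y\setminus\Gamma$ be the finite set defined by $u_lv_l=0$ for all $l$. At a point $z\in Z$, exactly one coordinate of each pair $(u_l,v_l)$ is non-zero. The stabilizer $A_z$ is the intersection of the kernels of the characters of these $r$ non-zero coordinates.

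Every character of $A$ can be written uniquely as $[\lambda]\prod_l\psi_l^{e_l}$ with $1\leq e_l\leq d$. We call it \emph{negligible} if $e_l=1$ for some $l$.

\begin{lemma}\label{lem-Y}
We have $H^*(Y,\cO_Y)^H=k$, in degree zero. The cohomology of $\cO_Y(-\Gamma)$ is concentrated in degree $r$. For a character $\xi$ of $A$, the space
$$\bigl(H^r(Y,\cO_Y(-\Gamma))\otimes\xi\bigr)^H$$
is zero if $\xi$ is negligible. If $\xi=[\lambda]\delta$, it is a line on which $\alpha$ acts by $\lambda$.
\end{lemma}
\begin{proof}
The functions $u_l/v_l$ identify $Y/H$ with $(\PP^1)^r$, which gives the first assertion. The space $H^0(C,\cO_C(-\Gamma_C))$ is zero. The space $H^1(C,\cO_C(-\Gamma_C))$ is dual to $H^0(C,\omega_C(\Gamma_C))$, which has the basis
$$u^iv^j\,\frac{\mathrm{d}u}{uv^d},\qquad i,j\geq1,\quad i+j\leq d.$$
By the K\"unneth formula, $\cO_Y(-\Gamma)$ has cohomology only in degree $r$, and this cohomology is the sum of the characters $\prod_l\varphi_l^{-i_l}\psi_l^{-j_l}$ with $i_l,j_l\geq1$ and $i_l+j_l\leq d$. Such a character becomes trivial on $H$ after multiplication by $[\lambda]\prod_l\psi_l^{e_l}$ if and only if $i_l+j_l=e_l$ for all $l$. This is impossible if some $e_l$ equals $1$. If all $e_l$ equal $2$, the only solution is the character $\delta^{-1}$.
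\end{proof}

\begin{lemma}\label{lem-lists}
There are characters $\xi_1,\ldots,\xi_n$ and $\eta_1,\ldots,\eta_n$ of $A$, with $n\geq3$ and $\xi_1=1$, that have the following properties.
\begin{enumerate}
\item The list $\xi_2,\ldots,\xi_n$ consists of negligible characters and the characters $[\lambda]\delta$, where $\lambda$ runs through $\Lambda^+$ with one copy of $1$ removed. The list $\eta_1,\ldots,\eta_n$ consists of negligible characters and the characters $[\lambda]\delta$, where $\lambda$ runs through $\Lambda^-$.
\item We have $\prod_i\xi_i=\prod_j\eta_j$.
\item For every $z\in Z$, the restrictions to $A_z$ of $\xi_1,\ldots,\xi_n$ agree, up to order, with those of $\eta_1,\ldots,\eta_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the virtual character
$$\cE=1-\prod_{l=1}^r(\varphi_l+\psi_l-\varphi_l\psi_l)+\theta\prod_{l=1}^r\varphi_l(\psi_l-1).$$
Since $r$ is even, expanding the products gives $\cE=1+(\theta-1)\delta+\cE^+-\cE^-$, where $\cE^+$ and $\cE^-$ are sums of negligible characters. So we can write $\cE=\sum_i\xi_i-\sum_j\eta_j$ with $\xi_1=1$ and with lists as in (1). By adding the same negligible characters to both lists, we may assume that each has at least three terms.

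We have $\varphi_l+\psi_l-\varphi_l\psi_l=1-(1-\varphi_l)(1-\psi_l)$ and $r\geq2$. Hence $\cE$ lies in the square of the augmentation ideal of $\Z[\widehat A]$. It follows that $\cE$ has rank zero and trivial determinant. So the two lists have the same length, and (2) holds.

Property (3) says that the restriction of $\cE$ to $A_z$ is zero. For each $l$, one of $\varphi_l$ and $\psi_l$ is trivial on $A_z$, so the first product in $\cE$ restricts to $1$. If some $\psi_l$ is trivial on $A_z$, the last term restricts to zero. Otherwise every $\varphi_l$ is trivial on $A_z$. Then $\varphi_l(\psi_l-1)$ has the same restriction as $\psi_l-\varphi_l=\psi_l(1-[\rho_l])$, and the last term restricts to zero by Lemma \ref{lem-ann}.
\end{proof}

\sss Fix a prime $q>2dn$. Let $P$ be the projective space of dimension $n-2$ with homogeneous coordinates $x_2,\ldots,x_n$. We let $A$ act on $P$ and on $\cO_P(1)$ so that $x_i$ has character $\xi_i^{-1}$. Put $B=Y\times P$; we use the same symbols for divisors and line bundles on the factors and for their pull-backs to $B$. For $1\leq j\leq n$, let $L_j$ be the $A$-linearized line bundle $\cO_P(1)\otimes\eta_j$ on $B$.

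Let $\cL_j$ be the vector space of rational sections of $L_j^q$ spanned by all products $wx_i^q$, where $2\leq i\leq n$ and $w$ is a monomial in the $u_l,v_l$, with exponents in $\{0,\ldots,d\}$, that has character $(\xi_i/\eta_j)^q$. The elements of $\cL_j$ are $A$-invariant, and they are regular outside $\Gamma$.

\begin{lemma}\label{lem-nozero}
For general $(f_1,\ldots,f_n)\in\prod_j\cL_j$, the sections $f_j$ have no common zero on $Z\times P$.
\end{lemma}
\begin{proof}
For each of the finitely many $z\in Z$, having no common zero on $\{z\}\times P$ is an open condition. So it is enough to satisfy it for one tuple, which may depend on $z$. By Lemma \ref{lem-lists}(3), there is a permutation $i\mapsto j(i)$ such that $\xi_i/\eta_{j(i)}$ is trivial on $A_z$ for all $i$. By the description of $A_z$ in \eqref{sss-Y}, the character $(\xi_i/\eta_{j(i)})^q$ is then the character of a monomial $w_i$ in the coordinates that do not vanish at $z$. We can take its exponents in $\{0,\ldots,d\}$. The sections $f_{j(i)}=w_ix_i^q$, for $2\leq i\leq n$, have no common zero on $\{z\}\times P$.
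\end{proof}

\sss\label{sss-res} The space $\cL_j$ generates an $A$-stable fractional ideal $\mathfrak b_j$ on $B$. Choose an $A$-equivariant birational morphism $\pi\colon B'\to B$, with $B'$ smooth and projective, such that $\mathfrak b_j\cO_{B'}=\cO_{B'}(-D_j)$ for divisors $D_j$ supported on a common divisor with strict normal crossings. We claim that
\begin{equation}\label{eq-bounds}
-2d\,\pi^*\Gamma\ \leq\ D_j\ \leq\ \pi^*(d\Theta-\Gamma).
\end{equation}
The first inequality follows from the bound on the exponents. For the second, work on the open set $x_i\neq0$. Since the $\varphi_l$ and $\psi_l$ generate $\widehat A$, the space $\cL_j$ contains a section $wx_i^q$ such that all exponents of $w$ lie in $\{1,\ldots,d\}$. The divisor of such a monomial $w$ is at most $d\Theta-\Gamma$.

\begin{lemma}\label{lem-push}
For a non-empty subset $I$ of $\{1,\ldots,n\}$, put $G_I=\lfloor q^{-1}\sum_{j\in I}D_j\rfloor$. Then $R\pi_*\cO_{B'}(G_I)=\cO_B(-\Gamma)$, compatibly with the action of $A$.
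\end{lemma}
\begin{proof}
The $\Q$-divisor
$$\Delta=\frac{d|I|}{q}\,\Theta+\Bigl(1-\frac{|I|}{q}\Bigr)\Gamma$$
has normal crossings support and coefficients in $[0,1)$. Hence $(B,\Delta)$ is klt, that is, $\lfloor\pi^*\Delta\rfloor\leq K_{B'/B}$. From \eqref{eq-bounds} and $q>2dn$ we obtain
$$0\leq G_I+\pi^*\Gamma\leq\lfloor\pi^*\Delta\rfloor\leq K_{B'/B}.$$
Thus $G_I+\pi^*\Gamma$ and $K_{B'/B}-G_I-\pi^*\Gamma$ are both effective and exceptional. This gives
$$\pi_*\cO_{B'}(G_I)=\cO_B(-\Gamma),\qquad\pi_*\omega_{B'}(-G_I)=\omega_B(\Gamma).$$
The first is an equality of subsheaves of the function field, so it is equivariant.

The divisors $-D_j$ are $\pi$-nef. So $-G_I$ is the round-up of a $\pi$-nef $\Q$-divisor with normal crossings support, and $\pi$ is birational. The relative Kawamata--Viehweg vanishing theorem \cite[1-2-3]{KMM} now gives $R^i\pi_*\omega_{B'}(-G_I)=0$ for $i>0$. Hence $R\pi_*\omega_{B'}(-G_I)$ is a line bundle in degree zero. By Grothendieck duality, the same holds for $R\pi_*\cO_{B'}(G_I)$.
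\end{proof}

\sss\label{sss-cover} We now fix a general tuple $(f_1,\ldots,f_n)$, so that Lemma \ref{lem-nozero} applies. The divisor of $\pi^*f_j$ is $D_j+D_j'$, where $D_j'$ is a general member of a base point free linear system of positive dimension. By Bertini's theorem, the $D_j'$ are non-zero smooth divisors, they share no components with each other or with the $D_i$, and the union of all these divisors has normal crossings.

Let $B''\to B'$ be the normal $\mu_q^n$-cover obtained by extracting $q$-th roots $s_j$ of the sections $f_j$. It is connected, because the inertia group along a component of $D_j'$ is the $j$-th factor of $\mu_q^n$. Its sheaf of algebras is
\begin{equation}\label{eq-cover}
\bigoplus_{e\in\{0,\ldots,q-1\}^n}\pi^*\Bigl(\bigotimes_jL_j^{-e_j}\Bigr)\Bigl(\Bigl\lfloor\frac1q\sum_je_j(D_j+D_j')\Bigr\rfloor\Bigr),
\end{equation}
and $c\in\mu_q^n$ acts on the summand indexed by $e$ through $\prod_jc_j^{e_j}$. This is the usual formula for Kummer covers \cite[\S3]{EV}; it holds because an eigenfunction is integral if and only if its $q$-th power is regular. Since the $f_j$ are $A$-invariant, the linearizations of the $L_j$ lift the action of $A$ to $B''$. The lifted action commutes with $\mu_q^n$ and preserves each $s_j$. The branch locus has normal crossings, so $B''$ has quotient singularities by Abhyankar's lemma. Let $\widetilde B\to B''$ be an $(A\times\mu_q^n)$-equivariant projective resolution.

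\sss\label{sss-F} Let $F\subset\PP^{q-1}$ be the Fermat hypersurface $y_0^q+\cdots+y_{q-1}^q=0$. Fix a primitive $q$-th root of unity $\zeta$. Let $\tau$ be the automorphism of $F$ that multiplies $y_i$ by $\zeta^i$ for all $i$, and let $c\in\mu_q$ act on $F$ by multiplying $y_0$ by $c$. The space $H^*(F,\cO_F)$ has a basis consisting of $1$ and a class of odd degree $q-2$. The latter corresponds to the \v{C}ech cocycle $(\sum_iy_i^q)/\prod_iy_i$ with values in the ideal sheaf of $F$. So $\tau$ acts trivially on this class, and $c$ acts on it by $c^{-1}$.

Suppose that $m$ is prime to $q$. Then \emph{$\tau^mc$ has a fixed point on $F$ if and only if $c\neq1$}. Indeed, its eigenvalues on the coordinates are $c$ and the $q-1$ non-trivial $q$-th roots of unity. If $c=1$, its only fixed points in $\PP^{q-1}$ are the coordinate points, which do not lie on $F$. If $c\neq1$, it fixes a line pointwise, and this line meets $F$.

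\sss Put $W=\widetilde B\times F^n$. It carries commuting actions of $A$, $\mu_q^n$ and $\tau$: the group $A$ acts on $\widetilde B$, the group $\mu_q^n$ acts on both $\widetilde B$ and $F^n$, and $\tau$ acts diagonally on $F^n$. The element $\alpha\tau$ induces an automorphism of finite order of
$$W/(H\times\mu_q^n).$$
Let $V$ be an equivariant projective resolution of this quotient, and let $\gamma$ be the resulting automorphism of $V$.

\begin{prop}\label{prop-spec}
The spectrum of $(V,\gamma)$ is $\Lambda$.
\end{prop}
\begin{proof}
Quotient singularities are rational. So $H^*(V,\cO_V)$ is the space of $(H\times\mu_q^n)$-invariants in $H^*(B'',\cO_{B''})\otimes H^*(F,\cO_F)^{\otimes n}$. Since $\tau$ acts trivially on this space, $\gamma$ acts as $\alpha$.

We first take invariants under $\mu_q^n$. By \eqref{sss-F}, the summands of \eqref{eq-cover} that contribute are those where $e$ is the indicator function of a subset $I$ of $\{1,\ldots,n\}$. Each contributes once, with its degree raised by $(q-2)|I|$. The empty set contributes $H^*(B',\cO_{B'})=H^*(Y,\cO_Y)$. For $I\neq\emptyset$, the divisors $D_j'$ disappear under the round-down, so by Lemma \ref{lem-push} the contribution is
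$$H^r(Y,\cO_Y(-\Gamma))\otimes H^*(P,\cO_P(-|I|))\otimes\prod_{j\in I}\eta_j^{-1}.$$
This vanishes if $|I|\leq n-2$. Two cases remain, and in both we use Lemma \ref{lem-lists}(2).

If $I$ is the complement of $\{j\}$, then $H^{n-2}(P,\cO_P(1-n))$ is spanned by the class of $1/(x_2\cdots x_n)$, which has character $\prod_i\xi_i$. We obtain $H^r(Y,\cO_Y(-\Gamma))\otimes\eta_j$, in the odd degree $r+(n-2)+(n-1)(q-2)$.

If $|I|=n$, then $H^{n-2}(P,\cO_P(-n))$ has the basis $1/(x_ix_2\cdots x_n)$ with $2\leq i\leq n$. We obtain $\bigoplus_{i\geq2}H^r(Y,\cO_Y(-\Gamma))\otimes\xi_i$, in the even degree $r+(n-2)+n(q-2)$.

Finally, we take invariants under $H$, using Lemma \ref{lem-Y} and Lemma \ref{lem-lists}(1). The empty set gives the eigenvalue $1$ in degree zero. The characters $\xi_i$ with $i\geq 2$ give the other elements of $\Lambda^+$, and the characters $\eta_j$ give the elements of $\Lambda^-$.
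\end{proof}

\begin{prop}\label{prop-free}
If $m\in S$, then $\gamma^m$ has no fixed point on $V$.
\end{prop}
\begin{proof}
Otherwise, there are $h\in H$ and $c\in\mu_q^n$ such that $ac\tau^m$ fixes a point of $W$, where $a=\alpha^mh$. Let $\tilde b$ be the image of this point in $\widetilde B$, and let $b=(z,x)$ be its image in $Y\times P$. Then $a$ fixes $b$. It multiplies the function $u_l/v_l$ by $\rho_l^m$, which differs from $1$ by \eqref{eq-rho}. So each $u_l/v_l$ takes the value $0$ or $\infty$ at $z$, which means that $z\in Z$.

By Lemma \ref{lem-nozero}, some $f_j$ is regular and non-zero at $b$. Its root $s_j$ therefore generates the pull-back of $L_j$ at $\tilde b$. The element $ac$ fixes $\tilde b$ and multiplies $s_j$ by $c_j$. On the other hand, its action on the fiber of $L_j$ at $b$ is that of $a$, whose order divides $d$. Hence $c_j\in\mu_d\cap\mu_q=\{1\}$. Projecting to the $j$-th factor of $F^n$, we find a fixed point of $\tau^m$ on $F$. Since $m\leq M<q$, this contradicts \eqref{sss-F}.
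\end{proof}

\begin{prop}\label{prop-nonfree}
If $1\leq m\leq M$ and $m\notin S$, then $\gamma^m$ has a fixed point on $V$.
\end{prop}
\begin{proof}
Since $m$ divides $d$, some $\rho_l$ has order $m$. Then $\alpha^m$ acts trivially on the $l$-th factor of $Y$. Choose $b\in Y\times P$ as follows: its $l$-th component lies in $\Gamma_C$, its other components in $C$ satisfy $u=0$, and its component in $P$ is a coordinate point. This point is fixed by $\alpha^m$. Let $E$ be the component of $\Gamma$ through $b$. It has the invariant local equation $1/v_l$. As in the proof of Lemma \ref{lem-down}, there is an $\alpha^m$-invariant flag valuation $\nu$ on $k(B)$, centered at $b$, whose first component is $\ord_E$.

The group $\mu_q^n$ acts transitively on the set of extensions of $\nu$ to $k(\widetilde B)$. The permutation of this set induced by $\alpha^m$ commutes with the abelian group $\mu_q^n$, so it is induced by an element of that group. Its order divides both $q$ and $d$, and hence it is trivial. Fix an extension $\tilde\nu$; its residue field is $k$.

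The inertia group of $\ord_E$ in $\mu_q^n$ is generated by the element $c$ with $c_j=\zeta^{\ord_E(f_j)}$. By \eqref{eq-bounds} and the generality of $f_j$, we have $-2d\leq\ord_E(f_j)\leq-1$, so $c_j\neq1$ for all $j$. The valuation $\tilde\nu$ is the composite of an extension of $\ord_E$ with a valuation on the residue field of that extension. Since $c$ acts trivially on this residue field, it fixes $\tilde\nu$. The center of $\tilde\nu$ on $\widetilde B$ is therefore a closed point fixed by $\alpha^mc$.

By \eqref{sss-F}, each $\tau^mc_j$ has a fixed point on $F$. Thus $\alpha^mc\tau^m$ has a fixed point on the smooth variety $W$, and we conclude by applying Lemma \ref{lem-down} to $W\dashrightarrow V$.
\end{proof}

Propositions \ref{prop-spec}, \ref{prop-free} and \ref{prop-nonfree} together give the following converse to the Woods Hole fixed point theorem.

\begin{theorem}\label{thm-aut}
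Let $\Lambda$, $M$ and $S$ be as in \eqref{sss-data}. There are a smooth, connected, projective $k$-variety $V$ and an automorphism $\gamma$ of $V$ of finite order such that $(V,\gamma)$ has spectrum $\Lambda$ and
$$S=\{m\mid 1\leq m\leq M\text{ and }\gamma^m\text{ has no fixed point on }V\}.$$
\end{theorem}

\section{The specialization index for varieties with given coherent cohomology}\label{sec-main}

\sss We can now describe what the monodromy spectrum says about the set $\cD_X$ in any finite range.

\begin{theorem}\label{thm-spectrum}
Let $\Lambda$ be a spectrum, let $M\geq1$, and let $S$ be a subset of $\{1,\ldots,M\}$. The following are equivalent:
\begin{enumerate}
\item there is a smooth, proper, geometrically connected $K$-variety $X$ such that $\Lambda_X=\Lambda$ and $\{1,\ldots,M\}\setminus\cD_X=S$;
\item $S$ is divisor-closed, and $T_m(\Lambda)=0$ for all $m\in S$.
\end{enumerate}
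When these conditions hold, $X$ can be chosen to be projective and to have potentially good reduction.
\end{theorem}
\begin{proof}
The set $\cD_X$ is closed under taking multiples, so (1) implies (2) by Proposition \ref{prop-trace}. The rest follows from Theorem \ref{thm-aut} and Corollary \ref{cor-twist}.
\end{proof}

\sss It remains to find out how many of the numbers $T_1(\Lambda),T_2(\Lambda),\ldots$ can vanish in a row. For distinct integers $a,b\geq0$, we put
$$\beta(a,b)=|a-b|\left\lfloor\frac{\max\{a,b\}}{|a-b|}\right\rfloor.$$
This is the largest multiple of $|a-b|$ that does not exceed $\max\{a,b\}$.

\begin{lemma}\label{lem-powersums}
Let $a\geq1$ and $b\geq0$ be distinct integers, and put $\beta=\beta(a,b)$.
\begin{enumerate}
\item For every spectrum $\Lambda$ with $|\Lambda^+|=a$ and $|\Lambda^-|=b$, there is an integer $m$ such that $1\leq m\leq\beta$ and $T_m(\Lambda)\neq0$.
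\item There is such a spectrum with $T_m(\Lambda)=0$ for $1\leq m<\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $c=|a-b|$ and $e=\max\{a,b\}-\beta$. Then $c$ divides $\beta$, and $0\leq e<c\leq\beta$.

(1) We will not use that $1\in\Lambda^+$, so by symmetry we may assume that $a>b$. Suppose that $T_m(\Lambda)=0$ for $1\leq m\leq\beta$. The conjugate numbers $T_{-m}(\Lambda)$ then vanish as well. Put $Q^{\pm}(z)=\prod_{\lambda\in\Lambda^{\pm}}(1-\lambda z)$. The expansions of $Q^+/Q^-$ at $0$ and at $\infty$ are
$$\exp\Bigl(-\sum_{m>0}\frac{T_m(\Lambda)}{m}z^m\Bigr)\qquad\text{and}\qquad\varepsilon z^c\exp\Bigl(-\sum_{m>0}\frac{T_{-m}(\Lambda)}{m}z^{-m}\Bigr),$$
for some $\varepsilon\in k^\times$. Since $a=\beta+e$, it follows that
$$Q^+-Q^-=z^{\beta+1}U_1,\qquad Q^+-\varepsilon z^cQ^-=U_2,$$
where $U_1$ and $U_2$ are polynomials of degree less than $e$. Subtracting, we see that $U_2-z^{\beta+1}U_1$ is divisible by $1-\varepsilon z^c$. Since $c$ divides $\beta$, the same is true of
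$$U_2-\varepsilon^{-\beta/c}zU_1.$$
This polynomial has degree at most $e<c$, so it is zero. But its constant term is $U_2(0)=1$, a contradiction.

(2) Add $e$ copies of $1$ to each of the sets $\mu_{\beta+c}\setminus\mu_c$ and $\mu_\beta\setminus\mu_c$. The resulting multisets have $\max\{a,b\}$ and $\min\{a,b\}$ elements, respectively. Their $m$-th power sums agree for $1\leq m<\beta$, because those of $\mu_{\beta+c}$ and $\mu_\beta$ vanish. Choose an element of the multiset of size $a$, and divide both multisets by it. This yields the required spectrum.
\end{proof}

\begin{theorem}\label{thm-main}
Assume that $k$ has characteristic zero. Let $a\geq1$, $b\geq0$ and $s\geq1$ be integers. There is a smooth, proper, geometrically connected $K$-variety $X$ with
$$h^+(X)=a,\qquad h^-(X)=b,\qquad\iota_{\spe}(X)=s$$
if and only if $a=b$, or $a\neq b$ and
$$s\leq|a-b|\left\lfloor\frac{\max\{a,b\}}{|a-b|}\right\rfloor.$$
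In that case, $X$ can be chosen to be projective and to have potentially good reduction.
\end{theorem}
\begin{proof}
Suppose that $X$ exists and that $a\neq b$. By Lemma \ref{lem-powersums}(1), we have $T_m(\Lambda_X)\neq0$ for some $m$ with $1\leq m\leq\beta(a,b)$. Proposition \ref{prop-trace} gives $m\in\cD_X$, so $s\leq\beta(a,b)$.

Conversely, suppose that the condition holds. Then there is a spectrum $\Lambda$ with $|\Lambda^+|=a$, $|\Lambda^-|=b$ and $T_m(\Lambda)=0$ for $1\leq m<s$. If $a\neq b$, this is Lemma \ref{lem-powersums}(2). If $a=b$, we take $\Lambda^+=\Lambda^-$. Now apply Theorem \ref{thm-spectrum} with $M=s$ and $S=\{1,\ldots,s-1\}$.
\end{proof}

\begin{cor}
If $\chi(X,\cO_X)\neq0$, there is a positive integer $m\leq\beta(h^+(X),h^-(X))$ such that $X(K(me))\neq\emptyset$ for all sufficiently large $e$. This bound on $m$ cannot be lowered for any value of the pair $(h^+(X),h^-(X))$.
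\end{cor}
\begin{proof}
Combine Theorem \ref{thm-main} with Lemma \ref{lem-D}.
\end{proof}

\section{The case of curves}\label{sec-curves}

\sss The varieties of Section \ref{sec-aut} have large dimension. For the pairs $(1,g)$ with $g\geq2$, however, the bound is already attained by curves. This settles the question in \cite[3.10]{KN} in residue characteristic zero: the bound $2g-2$ is sharp only for $g=2$. The corresponding topological problem, for homeomorphisms and periodic maps of closed surfaces, is studied in \cite{Wang,Chas}.

\begin{cor}\label{cor-curves}
Assume that $k$ has characteristic zero. The largest specialization index of a smooth, proper, geometrically connected $K$-curve of genus $g\geq2$ is $\max\{2,g-1\}$.
\end{cor}
\begin{proof}
We have $\beta(1,2)=2$, and $\beta(1,g)=g-1$ for $g\geq3$. So the upper bound follows from Theorem \ref{thm-main}. To attain it, we use Corollary \ref{cor-twist}. For $g\geq3$, let $V$ be a connected cyclic \'etale cover of degree $g-1$ of a curve of genus two, and let $\gamma$ generate the covering group. For $g=2$, let $V$ be the curve $y^2=x^6+1$, and let $\gamma(x,y)=(\omega x,-y)$, with $\omega$ a primitive cube root of unity. This automorphism swaps the two points above $x=0$ and the two points above $x=\infty$, so it has no fixed point.
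\end{proof}

\sss The assumption on the characteristic cannot be dropped from Theorem \ref{thm-main} or Corollary \ref{cor-curves}. In every positive characteristic, the bound $2g-2$ of Kesteloot and Nicaise is attained for infinitely many $g$.

\begin{prop}\label{prop-charp}
Assume that $k$ has characteristic $p>0$ and that $K=k((t))$. For every $e\geq1$, there is a smooth, proper, geometrically connected $K$-curve $X$ of genus $g=p^{2e}+1$ with $\iota_{\spe}(X)=2g-2$.
\end{prop}
\begin{proof}
For $i=2,3$, let $\phi_i\colon\PP^1\to\PP^1$ be the quotient by a subgroup of order $i$ of $\mathrm{PGL}_2(k)$. We choose the coordinate on the target so that $\phi_i$ is \'etale over $0$. For $\varepsilon\in k$, let $C_\varepsilon\subset\PP^1\times\PP^1$ be the curve $\phi_2(x)\phi_3(y)=\varepsilon$, of bidegree $(2,3)$. If $\varepsilon$ is general, this is the fiber product of the covers $\phi_2$ and $\varepsilon/\phi_3$, whose branch loci are disjoint. It is then a smooth connected curve of genus two, with an action of $\Z/6\Z$ all of whose orbits have at least two points. The curve $C_0$ is a nodal union of five projective lines, so Frobenius is bijective on $H^1(C_0,\cO_{C_0})$. Hence $C_\varepsilon$ is ordinary for general $\varepsilon$.

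Fix such an $\varepsilon$, and let $V\to C_\varepsilon$ be the maximal abelian \'etale cover of exponent $p^e$. It has degree $p^{2e}$, so $V$ has genus $g$. Since this cover is characteristic, $V$ is Galois over $C_\varepsilon/(\Z/6\Z)$, say with group $G$. Every $G$-orbit in $V(k)$ has at least $2p^{2e}=2g-2$ points. The group $G$ has the form $Q\rtimes\mu_m$, where $Q$ is a $p$-group and $m$ is prime to $p$.

It is well known that every such group is a Galois group over $K$; we recall why. Let $\Phi$ be the Frattini subgroup of $Q$. The Artin--Schreier quotient of $k((t^{1/m}))$ is $\bigoplus_{i>0,\,p\nmid i}k\,t^{-i/m}$, which contains every simple $\mathbb F_p[\mu_m]$-module infinitely often. So $G/\Phi$ is a quotient of the absolute Galois group of $K$. That profinite group is projective, since $K$ is a $C_1$ field, and therefore the quotient map lifts to $G$. The lift is surjective because $\Phi$ lies in the Frattini subgroup of $G$.

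Let $X$ be the twist of $V$ by a Galois extension of $K$ with group $G$. Lemma \ref{lem-twist} gives $\iota_{\spe}(X)\geq2g-2$. Conversely, $X$ has an effective canonical divisor, and hence a closed point of degree at most $2g-2$.
\end{proof}

\sss We end by pointing out what our results do not cover. The construction of Section \ref{sec-aut} controls only the parity of the degrees in which the coherent cohomology lives. Theorem \ref{thm-main} therefore leaves room for better bounds when the dimension of $X$ (at least two), or each of the numbers $\dim H^i(X,\cO_X)$, is fixed. It would be interesting to determine the optimal bound for surfaces in terms of their geometric genus and irregularity.

\end{document}
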